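# Global Nonlinear Stability of the Cuscuton Bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuscuton gravity with a massless scalar field has regular, spatially flat bouncing solutions. Their stability has so far been studied in perturbation theory, up to cubic order in the action. We prove that they are stable as solutions of the full field equations. Every sufficiently small, smooth, localized perturbation, with no symmetry assumed, exists for all time and passes through the bounce. The resulting spacetime is causally geodesically complete and approaches the background in both time directions. The data may be set arbitrarily early in the contraction, with a power-law bound on their size. The result covers the original model of Boruah, Kim, Rouben and Geshnizjani with its original parameters.

## 1 Introduction

Inflation accounts well for cosmological observations, but it leaves spacetime incomplete to the past [1]. A regular bounce would remove this defect. In a spatially flat universe a bounce requires an effective violation of the Null Energy Condition (NEC), and in broad classes of scalar-tensor theories this leads to an instability at some time [2].

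Cuscuton gravity [3] avoids the problem because its scalar field obeys a constraint rather than a wave equation. Boruah, Kim, Rouben and Geshnizjani [4] built a bounce in this theory, showed that it has no ghost, and evolved linear modes of three wavelengths numerically. Quintin and Yoshida [5] confirmed linear stability in several gauges and bounded the growth of infrared modes. Spectra were computed in [6]. The strongest result so far is that of Dehghani, Geshnizjani and Quintin [7], who derived the cubic action and found the bounce to be weakly coupled. Other bounces have been evolved nonlinearly by numerical methods [8]. We know of no proof of global nonlinear stability for a bounce that violates the NEC.

Bounds on individual modes cannot settle this question. After the bounce of [4], the shear of a plane gravitational wave divided by the Hubble rate grows like the scale factor. Stability therefore has to come from the spreading of waves in space. The expansion, $a\propto t^{1/3}$, is also too slow for the theorems known in general relativity. These cover de Sitter space [9], decelerating tori that expand at least as fast as $t^{2/3}$ [10], and spherical perturbations of a radiation-like Vlasov universe on $\mathbb R^3$ [11]. Linear and semilinear waves on fixed expanding backgrounds are studied in [12].

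In this paper we prove that the solution of [4] is globally and asymptotically stable under the full field equations. The precise statement is the theorem at the end of Section 3.2. Our gauge and local theory are adapted from Andersson and Moncrief [13]. The use of scaling and rotations without boosts goes back to Klainerman and Sideris [14], and the passage from these to decay of a wave profile is familiar from water waves [15]. The new ingredients are an exact form of the cuscuton equations that is regular at $H=0$, and an estimate for it that is uniform from super-Hubble to ultraviolet scales.

Section 2 describes the backgrounds. Section 3 treats the nonlinear perturbations, and Section 4 concludes.

## 2 A class of models for cuscuton bounce

We set $M_p=1$ and use signature $(-,+,+,+)$. The action is

$$
\int d^4x\sqrt{-\mathbf g}\left[\tfrac12\mathbf R-\tfrac12(\partial\pi)^2-\mu^2\sqrt{-(\partial\varphi)^2}-V(\varphi)\right].\tag{2.1}
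$$

Let $\varphi$ increase to the future, and let $\nu$ be the future unit normal to its level sets. The cuscuton acts as a perfect fluid with velocity $\nu$, density $V$ and pressure $-V-\mu^2\nu^\alpha\partial_\alpha\varphi$. Its field equation says that each level set has constant mean curvature $V_\varphi/\mu^2$ [3].

We assume that $V$ is smooth on $[\varphi_-,\varphi_+]$ and that:

1. $V_{\varphi\varphi}<3\mu^4/2$ throughout;
2. $V=V_\varphi=0$ and $V_{\varphi\varphi}<0$ at $\varphi_\pm$;
3. $V_\varphi$ has exactly one interior zero, and $V_{\varphi\varphi}>0$ there.

The potential of [4] is $V=m^4(1+z-e^z)$, with $z=(\varphi^2-\varphi_\infty^2)/m^2$ and $\varphi_\pm=\pm\varphi_\infty$. It has

$$
V_\varphi=2m^2\varphi(1-e^z),\qquad V_{\varphi\varphi}=2m^2(1-e^z)-4\varphi^2e^z .
$$

The assumptions thus hold whenever $4m^2\le3\mu^4$. This includes the values $m=0.05$, $\mu=0.3$ used in [4].

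In the interior $V<0$, so $\rho=V_\varphi^2/(3\mu^4)-V$ is positive. With a prime for the derivative in conformal time $\eta$, the flat background is

$$
\varphi_0'=\frac{6\mu^2a\rho}{3\mu^4-2V_{\varphi\varphi}},\qquad a=\rho^{-1/6},\qquad H=\frac{V_\varphi}{3\mu^2},\qquad b\equiv\pi_0'=\frac{\sqrt2}{a^2}.\tag{2.2}
$$

Indeed, (2.2) gives $\mathcal H\equiv a'/a=aH$ and the background equations

$$
b'=-2\mathcal Hb,\qquad a^2V=3\mathcal H^2-\tfrac12b^2,\qquad \tfrac12\mu^2a\varphi_0'=\mathcal H'-\mathcal H^2+\tfrac12b^2.\tag{2.3}
$$

We place the bounce at $\eta=0$, so $\mathcal H$ has the sign of $\eta$.

At $\varphi_\pm$ the function $\rho$ has a double zero and $H$ a simple one. The endpoints are therefore reached only as $\eta\to\pm\infty$. Near them, $(a^2)'=2a^3H$ is a smooth nonvanishing function of $a^{-3}=\sqrt\rho$. Hence, for constants $c_\pm\ne0$,

$$
a^2=c_\pm\eta+O(1),\qquad (a^2)'=c_\pm+O(|\eta|^{-3/2}),\qquad (a^2)''=O(|\eta|^{-5/2}).
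$$

With $T=\sqrt{1+\eta^2}$, it follows that

$$
a^2\approx T,\qquad b\approx T^{-1},\qquad|\mathcal H|\lesssim T^{-1},\qquad|\mathcal H'|+|(\eta\mathcal H)'|+|(\eta b)'|\lesssim T^{-2}.\tag{2.4}
$$

Here $\lesssim$ is an inequality up to a constant independent of time, and $\approx$ is such an inequality in both directions.

## 3 Nonlinear perturbations in cuscuton bounce

### 3.1 Absence of extra degrees of freedom

We use the cuscuton as the clock, $\varphi=\varphi_0(\eta)$, and write the metric on $\mathbb R\times\mathbb R^3$ as

$$
\mathbf g=a^2\left[-N^2d\eta^2+g_{ij}(dx^i+X^id\eta)(dx^j+X^jd\eta)\right].
$$

By the cuscuton equation, the second fundamental form of the slices is $H\delta^i_j+\Sigma^i_j/a$ with $\operatorname{tr}\Sigma=0$. Set $n=N-1$ and $D=\partial_\eta-\mathcal L_X$. Indices, $\nabla$, $\Delta_g$ and $R_{ij}$ refer to $g$, while $\partial$ and $\Delta$ are flat.

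The spatial Einstein equations are

$$
\mathbf R_{ij}=\partial_i\pi\,\partial_j\pi+\left(a^2V+\frac{\mu^2a\varphi_0'}{2N}\right)g_{ij}.
$$

Inserting this in the ADM equations and using (2.3) gives the exact system

$$
\begin{aligned}
Dg_{ij}&=2\mathcal Hn\,g_{ij}+2N\Sigma_{ij},\\
D\Sigma^i_j&=-(3N-1)\mathcal H\Sigma^i_j-NR^i_j+N\nabla^i\pi\nabla_j\pi+\nabla^i\nabla_jN-\tfrac12b^2n\,\delta^i_j,\\
D\pi&=NP,\\
DP&=-(3N-1)\mathcal HP+\nabla^i(N\nabla_i\pi).
\end{aligned}\tag{3.1}
$$

The constraints are

$$
R=|\Sigma|^2+P^2-b^2+|\nabla\pi|^2,\quad \nabla^j\Sigma_{ij}=P\nabla_i\pi,\quad \operatorname{tr}\Sigma=0,\quad W^i\equiv g^{lm}\Gamma^i_{lm}=0.\tag{3.2}
$$

The last one is our choice of harmonic spatial coordinates. Preserving the last two requires

$$
-\Delta_gN+\left(\tfrac12b^2+|\Sigma|^2+P^2\right)N=\tfrac32b^2,\tag{3.3}
$$

$$
g^{lm}\partial_l\partial_mX^i=\mathcal H\nabla^in-2NP\nabla^i\pi-2\Sigma^{ij}\partial_jn+2N\Sigma^{lm}\Gamma^i_{lm}.\tag{3.4}
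$$

Nothing here is divided by $H$ or $H'$, and the operator in (3.3) is strictly positive at all times.

The *reduced system* consists of (3.1), (3.3) and (3.4), with $R_{ij}$ replaced by

$$
R_{ij}-\nabla_{(i}W_{j)}=-\tfrac12g^{lm}\partial_l\partial_mg_{ij}+(\text{terms quadratic in }\partial g).
$$

Put $h=g-\delta$, $\psi=\pi-\pi_0$ and $p=P-b$, and group the unknowns as

$$
u=(h_{ij},\psi),\qquad v=(2\Sigma_{ij},p),\qquad Z=(u,v),\qquad \ell=(n,X).
$$

**Local existence.** Fix an integer $s\ge18$. Let $Z\in H^{s+1}\times H^s$, with $\|\partial h\|_{H^1}$ small. Equation (3.3) has a unique solution $n\in H^{s+2}$, and $N>0$ by the maximum principle.

For the shift, write $G=g^{-1}-\delta$ and $G\partial^2X=\partial(G\partial X)-\partial G\,\partial X$. The norm $\|G\|_\infty+\|\partial G\|_3$ is small, and $L^{6/5}\subset\dot H^{-1}$. The operator in (3.4) is therefore a small perturbation of the isomorphism

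$$
\Delta:\{X\in L^6:\partial X\in H^1\}\to L^2\cap\dot H^{-1}.
$$

The source lies in $H^s\cap\dot H^{-1}$, because its linear terms are gradients and its other terms lie in $L^{6/5}$. Elliptic regularity gives $\partial X\in H^{s+1}$. Subtracting equations shows that, on bounded sets, $Z\mapsto(n,\partial X)$ is Lipschitz from $H^{r+1}\times H^r$ to $H^{r+2}\times H^{r+1}$ for $0\le r\le s$. It is also locally Lipschitz in $(\mathcal H,b)$.

The reduced system thus has the form

$$
(\partial_\eta-X\cdot\partial)u=Nv+F_1,\qquad(\partial_\eta-X\cdot\partial)v=Ng^{lm}\partial_l\partial_mu+F_2,
$$

where $(F_1,F_2)$ is Lipschitz in $Z$ with no loss of derivatives. The standard iteration for such systems is bounded in $H^{s+1}\times H^s$ and contracts in $H^1\times L^2$ [13, §2]. It uses only linear energy estimates and Sobolev product estimates, which hold on $\mathbb R^3$.

We obtain a unique local solution, continuous in $H^{s+1}\times H^s$. It continues while this norm and $1/N$ stay bounded and $\|\partial h\|_{H^1}$ stays small. In $H^1\times L^2$ it is a Lipschitz function of the data and of $(\mathcal H,b)$.

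**Propagation of the constraints.** For a solution of the reduced system, define $A=\operatorname{tr}\Sigma$ and

$$
M_i=\nabla^j\Sigma_{ij}-\tfrac12\nabla_iA-P\nabla_i\pi,\qquad \mathcal C=R-\nabla\!\cdot\! W-|\Sigma|^2-P^2+b^2-|\nabla\pi|^2.
$$

Let $\doteq$ denote equality up to terms linear in $(A,\nabla A,W,\nabla W,M,\mathcal C)$ with bounded coefficients. The trace of the $\Sigma$ equation, together with (3.3), gives $DA\doteq -N\mathcal C$. More precisely, this and the variation of $W^i=-\Delta_gx^i$ combined with (3.4) give

$$
DA=-N\mathcal C-(3N-1)\mathcal HA,\qquad DW^i=2NM^i-2\mathcal HnW^i-A\nabla^in.
$$

For $M$, put $\gamma=Dg$. The variation of the connection and the Bianchi identity give

$$
\begin{aligned}
D(\nabla_j\Sigma^j_i)&=\nabla_jD\Sigma^j_i+\tfrac12\Sigma^j_i\nabla_j\operatorname{tr}\gamma-\tfrac12\Sigma^{lm}\nabla_i\gamma_{lm},\\
\nabla^j(R_{ij}-\nabla_{(i}W_{j)})&\doteq\tfrac12\nabla_i(\mathcal C+|\Sigma|^2+P^2+|\nabla\pi|^2)-\tfrac12\Delta_gW_i.
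\end{aligned}
$$

Using $\Delta_g\nabla_iN=\nabla_i\Delta_gN+R_i^j\nabla_jN$ and (3.3), we find

$$
D(\nabla_j\Sigma^j_i)\doteq\tfrac12N\Delta_gW_i-\tfrac12N\nabla_i\mathcal C+D(P\nabla_i\pi).
$$

Hence $DM\doteq\frac12N\Delta_gW$.

For $\mathcal C$, use $DR=-\Delta_g\operatorname{tr}\gamma+\nabla^i\nabla^j\gamma_{ij}-\gamma^{ij}R_{ij}$, and abbreviate

$$
\Xi=2\Sigma^{ij}(\nabla_i\nabla_jN-NR_{ij})+4P\nabla N\!\cdot\!\nabla\pi+2N\nabla\!\cdot\!(P\nabla\pi).
$$

Then

$$
\begin{aligned}
D(R-\nabla\!\cdot\! W)&\doteq\Xi-N\Delta_gA-4\mathcal H\Delta_gN-2\mathcal HnR,\\
D(|\Sigma|^2+P^2-b^2+|\nabla\pi|^2)&\doteq\Xi-2(3N-1)\mathcal H(|\Sigma|^2+P^2)+4\mathcal Hb^2-2\mathcal Hn|\nabla\pi|^2.
\end{aligned}
$$

In the difference, the terms with $\mathcal H$ cancel by (3.3) and the definition of $\mathcal C$. Hence $D\mathcal C\doteq-N\Delta_gA$.

Thus $(A,\mathcal C)$ and $(W,M)$ obey a homogeneous wave system. After one integration by parts, the derivative of

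$$
\int\left(A^2+|\nabla A|^2+\mathcal C^2+|W|^2+|\nabla W|^2+4|M|^2\right)\sqrt g\,d^3x
$$

is bounded by a multiple of this integral. If (3.2) holds initially, it holds throughout, and the solution satisfies all the field equations of (2.1). The cuscuton needs no Cauchy data beyond its constant value on the initial slice.

**Initial data.** We consider data that satisfy (3.2) and have finite norm

$$
\|Z\|_*=\|Z\|_{H^{s+1}\times H^s}+\sum_{i,j}\|x^i\partial_jZ\|_{H^1\times L^2}.
$$

Such data are plentiful. Choose small $\psi$, $\Sigma^0_{ij}$ and $\vartheta^{ij}$ in $C_c^\infty$, with both tensors symmetric and $\partial_j\vartheta^{ij}=0$. Define $g$ by $\sqrt g\,g^{ij}=\delta^{ij}+\vartheta^{ij}$, so that $W=0$. Let $\Sigma$ be the trace-free part of $\Sigma^0+\mathcal L_Yg$, and solve the first constraint for $P>0$.

The momentum constraint then equates $\Delta Y+\frac13\partial(\partial\cdot Y)$ to small, compactly supported terms, and is solved by contraction. At infinity $\partial^jY=O(|x|^{-1-j})$, so $\|Z\|_*$ is finite and small. These data include the scalar mode and both tensor polarizations.

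### 3.2 Absence of nonlinear instabilities

We evolve forward from an arbitrary time $\eta_0$. Backward evolution is the same problem, since the reduced system and (2.4) keep their form under $(\eta,\pi,\Sigma,X)\to-(\eta,\pi,\Sigma,X)$. Fix $\kappa=1/40$ and $0<\delta\le\kappa$. Implicit constants do not depend on $\eta_0$.

**The perturbation equations.** Put

$$
w=(u,\ell),\qquad y=(\partial w,\ v,\ u/T,\ n/T).
$$

Let $Q$ denote any finite sum of terms $F\,y\,y$, and $B$ any finite sum of terms $F\,w\,y$. Here $F$ is a smooth function of $w$ and of the bounded quantities $T\mathcal H$ and $Tb$. Equations (3.1)–(3.4) become

$$
\begin{aligned}
(\partial_\eta-X\cdot\partial)u&=Nv+J(\ell)+B_0,\\
(\partial_\eta-X\cdot\partial)v&=Ng^{lm}\partial_l\partial_mu-2\mathcal Hv+K(\ell)+Q,\\
(-g^{lm}\partial_l\partial_m+\tfrac32b^2)n&=-2bp+Q,\\
g^{lm}\partial_l\partial_mX&=\mathcal H\partial n-2b\,\partial\psi+Q,\\
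2bp&=-\tfrac12g^{ij}g^{lm}\partial_l\partial_mh_{ij}+Q,
\end{aligned}\tag{3.5}
$$

where

$$
\begin{aligned}
J&=(2\mathcal Hn\delta_{ij}+\partial_iX^j+\partial_jX^i,\ \ bn),\\
K&=(2\partial_i\partial_jn-b^2n\delta_{ij},\ \ -3\mathcal Hbn),\\
B_0&=(2\mathcal Hnh_{ij}+h_{lj}\partial_iX^l+h_{il}\partial_jX^l,\ \ 0).
\end{aligned}
$$

Rotations map solutions to solutions. So do the dilations $w\to w(\lambda\eta,\lambda x)$, $v\to\lambda v(\lambda\eta,\lambda x)$, provided $(\mathcal H,b)$ is replaced by $\lambda(\mathcal H,b)(\lambda\eta)$.

From now on a dot denotes any one of the following operations, and never a time derivative:

- a derivative $\partial^\alpha$ with $0\le|\alpha|\le s$;
- one of the three infinitesimal rotations;
- the infinitesimal dilation, $\dot w=(\eta\partial_\eta+x\cdot\partial)w$ and $\dot v=(\eta\partial_\eta+x\cdot\partial+1)v$.

We set $\dot y=(\partial\dot w,\dot v,\dot u/T,\dot n/T)$. Under the dilation the coefficients vary by $(\eta\mathcal H)'$ and $(\eta b)'$, which are $O(T^{-2})$.

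**Norms.** Let $\Lambda=(-\Delta+T^{-2})^{1/2}$. Summing over all the dots, define

$$
\begin{aligned}
\mathcal E&=\sum\|(1+\Lambda^{-1/2})(\Lambda\dot u,\dot v)\|_2,\\
\mathcal F&=\sum\left(T\|\partial^2\dot\ell\|_2+T^{1/2}\|\partial\dot\ell\|_2+T^{-1/2}\|\dot n\|_2\right),\\
\mathcal D&=\|u\|_\infty+\|(\partial u,v)\|_{W^{1,6}},\\
\mathcal N&=\mathcal E+\mathcal F+T^{11/20}\mathcal D.
\end{aligned}
$$

These are finite when $\|Z(\eta_0)\|_*$ is. To see this, compare the solution with its rotated and dilated copies. Lipschitz dependence bounds the difference quotients, so $\dot Z\in H^1\times L^2$ and $(\dot n,\partial\dot X)\in H^2\times H^1$, locally uniformly in time. The dotted fields solve the linearized equations and are therefore continuous in these spaces. The same comparison gives $\mathcal N(\eta_0)\le C(\eta_0)\|Z(\eta_0)\|_*$ for small data.

Suppose that, on an interval starting at $\eta_0$,

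$$
\mathcal N\le\varepsilon_1T^{-1/2+\delta},\tag{3.6}
$$

where $\varepsilon_1$ is a small constant. We will improve this bound.

**Nonlinear terms.** Write $\mathcal Y=\mathcal E+\mathcal F$ and $d=\varepsilon_1T^{-1-\kappa}$. Sobolev embedding and the inequality $\|f\|_\infty^2\lesssim\|\partial f\|_2\|\partial^2f\|_2$ give

$$
\|\dot y\|_2+\|\dot u\|_3+T^{-1/2}\|\dot u\|_2+T^{3/4}\|\dot\ell\|_\infty+T\|(\partial\ell,u/T,n/T)\|_{W^{1,6}}\lesssim\mathcal Y.
$$

With (3.6) and $\|y\|_3^2\le\|y\|_2\|y\|_6$, this implies

$$
\|w\|_\infty+\|y\|_\infty+\|y\|_{W^{1,6}}+T^{-1/2}\|y\|_3\lesssim d.\tag{3.7}
$$

We claim that, for any smooth $G(w)$,

$$
\|\dot Q\|_2+\|\dot Q\|_{3/2}+T^{-1/2}\|\dot Q\|_{6/5}+\|\dot B\|_2+\|(G\partial y)^{\displaystyle\cdot}-G\partial\dot y\|_2\lesssim d\,\mathcal Y.\tag{3.8}
$$

For a rotation or the dilation, we have

$$
\|\dot w\,y\|_2+\|\dot w\,\partial y\|_2\lesssim\|\dot u\|_3\|y\|_{W^{1,6}}+\|\dot\ell\|_\infty\|y\|_{H^1}\lesssim d\,\mathcal Y.
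$$

Together with $\|w\dot y\|_2\lesssim d\,\mathcal Y$, this bounds the last two terms of (3.8). Each term of $\dot Q$ is $y$ times a function with $L^2$ norm $\lesssim\mathcal Y$. Hölder's inequality with $y\in L^\infty,L^6,L^3$ then bounds the first three.

For $\partial^\alpha$, use the Gagliardo–Nirenberg product inequality

$$
\|\partial^\beta f_1\,\partial^\gamma f_2\|_r\lesssim\|f_1\|_q\|f_2\|_{H^s}+\|f_2\|_q\|f_1\|_{H^s},\qquad\tfrac1r=\tfrac12+\tfrac1q,\quad|\beta|+|\gamma|\le s.
$$

Take $f_1=Fy$, $f_2=y$ and $q=\infty,6,3$, noting that $\|Fy\|_{H^s}\lesssim\|y\|_{H^s}\lesssim\mathcal Y$. Since $\partial w$ is part of $y$, this covers every term except $Fw\,\partial^\alpha y$ in $\dot B$, which is bounded by (3.7). This proves (3.8).

Now apply a dot to (3.5) and keep only the linear part explicit. With $\tau=\delta^{ij}h_{ij}$,

$$
\begin{gathered}
\dot u'=\dot v+J(\dot\ell)+r_u,\qquad \dot v'=\Delta\dot u-2\mathcal H\dot v+K(\dot\ell)+r_v,\\
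(-\Delta+\tfrac32b^2)\dot n=-2b\dot p+r_n,\qquad\Delta\dot X=\mathcal H\partial\dot n-2b\,\partial\dot\psi+r_X,\\
2b\dot p=-\tfrac12\Delta\dot\tau+r_C.
\end{gathered}\tag{3.9}
$$

If $G(0)=0$, then $G\partial y=\partial B+Q$. So $r_u$ has the form $\dot B$, and the other remainders have the form $\partial\dot B+\dot Q$. The dilation alone adds terms $O(T^{-2})n$ to $r_u$ and $O(T^{-2})y$ to the others. In $r_X$ the added term is $O(T^{-2})\partial(n,\psi)$.

The top-order terms of $r_n$ and $r_X$ are $G\partial^2\dot\ell$, which $\mathcal F$ controls. From (3.7), (3.8) and $L^{6/5}\subset\dot H^{-1}$ we get

$$
T\|(r_n,r_X)\|_2+T^{1/2}\|(\Lambda^{-1}r_n,|\partial|^{-1}r_X)\|_2\lesssim\varepsilon_1\mathcal Y+\|y\|_2,
$$

where the last term occurs only for the dilation.

We have $-\Delta+\frac32b^2\approx\Lambda^2$ and $T^{-1/2}\Lambda^{-1}\le\Lambda^{-1/2}$. Solving (3.9) for $\dot n$ and then for $\dot X$ therefore bounds each term of $\mathcal F$ by $\mathcal E$ plus the right side above. The case $\alpha=0$ gives $\|y\|_2\lesssim\mathcal E+\varepsilon_1\mathcal Y$. Hence $\mathcal F\lesssim\mathcal E+\varepsilon_1\mathcal Y$, and for small $\varepsilon_1$,

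$$
\mathcal F\lesssim\mathcal E.\tag{3.10}
$$

Let $\mathcal R=T^{-1-\kappa}\mathcal E$, and let $\chi$ be the projection to frequencies $|\xi|\le1$. Using also $L^{3/2}\subset\dot H^{-1/2}$, we obtain

$$
\|(r_u,r_n,r_X)\|_2+\|\chi\Lambda^{-1/2}(r_v,r_n,r_X,r_C)\|_2+T^{-1/2}\||\partial|^{-1}r_X\|_2\lesssim\mathcal R.\tag{3.11}
$$

At high frequencies we remove the quasilinear terms from the remainders, setting

$$
\bar r_u=r_u-X\cdot\partial\dot u-n\dot v,\qquad\bar r_v=r_v-X\cdot\partial\dot v-(Ng^{lm}-\delta^{lm})\partial_l\partial_m\dot u.
$$

Then $\partial\bar r_u$ and $\bar r_v$ consist of terms $\dot Q$, commutators as in (3.8), terms $y\dot y$ and $h\,\partial^2\dot X$, and terms $O(T^{-2})y$. Therefore

$$
\|\bar r_u\|_{H^1}+\|\bar r_v\|_2\lesssim\mathcal R.\tag{3.12}
$$

**Long wavelengths.** Fourier transform (3.9), with $k=|\xi|>0$, and omit dots and hats in this step. Set

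$$
U=\Lambda|u|+|v|,\qquad\sigma=\Lambda|r_u|+|r_v|+|r_n|+|r_C|+\Lambda k^{-1}|r_X|.
$$

The shift equation gives $k|X|\lesssim T^{-1}(|n|+|\psi|)+\sigma/\Lambda$. We estimate the lapse differently in two regimes.

*Regime $kT\ge1$.* The lapse equation gives $|n|\lesssim k^{-2}(|p|/T+\sigma)$. The variables $\tilde u=au$ and $\tilde v=a(v+\mathcal Hu)$ satisfy

$$
\begin{aligned}
\tilde u'&=\tilde v+a(J+r_u),\\
\tilde v'&=-k^2\tilde u+(\mathcal H'+\mathcal H^2)\tilde u+a\big(K+r_v+\mathcal H(J+r_u)\big).
\end{aligned}
$$

Let $e_\psi$ and $e_h$ be $(k^2|\tilde u|^2+|\tilde v|^2)^{1/2}$ for the scalar and metric components respectively. The expressions for $J$ and $K$ give

$$
e_\psi'\lesssim\frac{e_\psi}{kT^2}+a\sigma,\qquad e_h'\lesssim\frac{e_h}{kT^2}+\frac{e_\psi}T+a\sigma.
$$

The non-integrable coupling acts in one direction only. For a small constant $\theta=\theta(\delta)$, the sum $e=e_\psi+\theta e_h\approx aU$ therefore obeys

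$$
e'\le\Big(\frac\delta T+\frac C{kT^2}\Big)e+Ca\sigma.
$$

*Regime $kT\le1$.* Eliminating $p$ from the lapse equation with the last equation of (3.9) gives $|n|\lesssim k^2T^2|h|+T^2\sigma$. Hence

$$
\begin{aligned}
|(a^2v)'|&\lesssim k^2T|u|+T\sigma,\\
|\psi'|&\lesssim T^{-1}a^2|v|+k^2T|u|+T\sigma,\\
|h'|&\lesssim T^{-1}(a^2|v|+|\psi|)+k^2T|u|+T\sigma.
\end{aligned}
$$

The couplings of size $1/T$ are again triangular. So $e=a^2|v|+\theta|\psi|+\theta^2|h|\approx TU$ obeys

$$
e'\le\Big(\frac\delta T+Ck^2T\Big)e+CT\sigma.
$$

The integrals $\int_{kT\ge1}(kT^2)^{-1}d\eta$ and $\int_{kT\le1}k^2T\,d\eta$ are bounded uniformly in $k$. Both $k^{-1/2}e$ in the first regime and $e$ in the second are comparable to $T^{1/2}\Lambda^{-1/2}U$. A mode changes regime at most twice.

Since $(\log(\eta+T))'=1/T$, we introduce the weight

$$
\omega=T^{1/2}(\eta+T)^{-\delta},\qquad T^{1/2-\delta}\lesssim\omega\lesssim T^{1/2+\delta}.
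$$

Then, uniformly in $k$,

$$
(\omega\Lambda^{-1/2}U)(\eta)\lesssim(\omega\Lambda^{-1/2}U)(\eta_0)+\int_{\eta_0}^\eta\omega\Lambda^{-1/2}\sigma.
$$

With $\sigma=0$ this already bounds every linear mode for all time. Taking the $L^2$ norm over $k\le1$, and using (3.11) with $\Lambda^{1/2}k^{-1}\lesssim\Lambda^{-1/2}+T^{-1/2}k^{-1}$, gives

$$
\omega\|\chi\Lambda^{-1/2}(\Lambda\dot u,\dot v)\|_2\lesssim(\omega\mathcal E)(\eta_0)+\int_{\eta_0}^\eta\omega\mathcal R.\tag{3.13}
$$

**Short wavelengths.** In position space, let $\tilde u=a\dot u$, $\tilde v=a(\dot v+\mathcal H\dot u)$ and $D_0=\partial_\eta-X\cdot\partial$. With $J$ and $K$ evaluated on $\dot\ell$,

$$
\begin{aligned}
D_0\tilde u&=N\tilde v+a(J+\bar r_u-n\mathcal H\dot u),\\
D_0\tilde v&=Ng^{lm}\partial_l\partial_m\tilde u+a\big[K+\bar r_v+\mathcal H(J+\bar r_u+n\dot v)+(\mathcal H'+\mathcal H^2)\dot u\big].
\end{aligned}
$$

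Now let $e_\psi^2$ and $e_h^2$ be $\int(g^{lm}\partial_l\tilde u\cdot\partial_m\tilde u+|\tilde v|^2)\,d^3x$ for the two sets of components. On differentiating, the principal terms cancel after integration by parts. The coefficients $D_0g$, $\partial g$, $\partial N$ and $\partial X$ are $O(d)$ by (3.7). With (3.12), each energy satisfies

$$
e'\lesssim a\left(\|\Lambda J\|_2+\|K\|_2+\mathcal R\right).
$$

For the scalar components,

$$
\|\Lambda J\|_2+\|K\|_2\lesssim T^{-1}\|\Lambda\dot n\|_2\lesssim T^{-3/2}\mathcal F\lesssim\mathcal R.
$$

For the metric components, the elliptic equations in (3.9) and (3.11) give

$$
\|\Lambda J\|_2+\|K\|_2\lesssim T^{-1}\|(\dot p,\partial\dot\psi)\|_2+\mathcal R\lesssim\frac{e_\psi}{aT}+\mathcal R.
$$

Thus $e=e_\psi+\theta e_h$ obeys $e'\le\delta e/T+Ca\mathcal R$. Moreover $e\lesssim a\mathcal E$, and $e/a$ controls $\|(1-\chi)(\Lambda\dot u,\dot v)\|_2$. Combining this with (3.13) and summing over the dots,

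$$
(\omega\mathcal E)(\eta)\lesssim(\omega\mathcal E)(\eta_0)+\int_{\eta_0}^\eta T^{-1-\kappa}\,\omega\mathcal E.
$$

Since $T^{-1-\kappa}$ is integrable on $\mathbb R$, Grönwall's inequality yields

$$
(\omega\mathcal E)(\eta)\lesssim(\omega\mathcal E)(\eta_0).\tag{3.14}
$$

**Dispersion.** It remains to bound $\mathcal D$. For $|\eta|\le1$ Sobolev embedding suffices, so assume $|\eta|\ge1$. By (3.9) with $\alpha=0$, the field $f=v+i|\partial|u$ obeys

$$
f'=i|\partial|f+\Theta,\qquad\Theta=-2\mathcal Hv+K+r_v+i|\partial|(J+r_u).
$$

In Fourier space the elliptic equations give $|K|+k|J|\lesssim U/T+|r_n|+|r_X|$. Also $\|(r_v,\partial r_u)\|_2\lesssim\mathcal R$, by (3.8) with $|\alpha|\le1$. Together with (3.11), these imply

$$
\|(1+\Lambda^{-1/2})\Theta\|_2\lesssim\mathcal E/T.
$$

Define the profile $\Phi=e^{-i\eta|\partial|}f$. With the dot denoting the dilation,

$$
e^{i\eta|\partial|}(x\cdot\partial\Phi)=(x\cdot\partial+i\eta|\partial|)f=\dot v+i|\partial|\dot u-f-\eta\Theta.
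$$

Rotations commute with $e^{i\eta|\partial|}$, and $|\xi|^2|\partial_\xi\hat\Phi|^2=|\xi\cdot\partial_\xi\hat\Phi|^2+|\xi\times\partial_\xi\hat\Phi|^2$. The smooth dyadic piece $\Phi_\lambda$ at frequency $|\xi|\approx\lambda$ therefore satisfies

$$
\|(1+\lambda|x|)\Phi_\lambda\|_2\lesssim c_\lambda\mathcal E,\qquad c_\lambda=\min\{1,(\lambda+T^{-1})^{1/2}\}.
$$

Since $(1+|x|)^{-1}\in L^{10/3}$, Hölder's inequality gives $\|\Phi_\lambda\|_{5/4}\lesssim\lambda^{-9/10}c_\lambda\mathcal E$. The dispersive estimate for waves on $\mathbb R^3$ [16] states that

$$
\|e^{i\eta|\partial|}\Phi_\lambda\|_5\lesssim\lambda^{9/5}(1+\lambda|\eta|)^{-3/5}\|\Phi_\lambda\|_{5/4}.
$$

The fields $v$ and $|\partial|u$ are the real and imaginary parts of $f$. Bernstein's inequality then gives

$$
\lambda^{-1}\|(\partial u,v)_\lambda\|_6+\lambda^{-1/2}\|u_\lambda\|_\infty\lesssim(1+\lambda T)^{-3/5}c_\lambda\mathcal E.\tag{3.15}
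$$

Summing separately over $\lambda\le T^{-1}$, $T^{-1}<\lambda\le1$ and $\lambda>1$, we find $\|u\|_\infty\lesssim T^{-3/5}\mathcal E$.

For the $W^{1,6}$ norm, use (3.15) when $\lambda\le\lambda_0=T^{1/28}$. Above $\lambda_0$, use the bound $\lambda^{2-s}\mathcal E$ from Bernstein's inequality. The sum is at most a constant times $(\lambda_0^{7/5}T^{-3/5}+\lambda_0^{2-s})\mathcal E$. Since $s\ge18$,

$$
\mathcal D\lesssim T^{-11/20}\mathcal E.\tag{3.16}
$$

**Closing the argument.** Suppose $\mathcal N(\eta_0)\le\varepsilon\,T(\eta_0)^{-1/2-\delta}$. By (3.10), (3.14) and (3.16), we have $\mathcal N\le C\varepsilon T^{-1/2+\delta}$ on any interval starting at $\eta_0$ on which (3.6) holds. For $C\varepsilon<\varepsilon_1/2$ this strictly improves (3.6). By continuity, the bound holds as long as the solution exists. It also keeps the continuation criterion of Section 3.1 satisfied, so the solution is global. Applying (3.7) with $C\varepsilon$ in place of $\varepsilon_1$ completes the proof of our main result.

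> **Theorem.** Let $V$ satisfy assumptions 1–3, let $s\ge18$, and let $0<\delta\le1/40$. There are constants $\varepsilon_0,C>0$, depending only on $V,\mu,s,\delta$, with the following property. Take any $\eta_0\in\mathbb R$ and any data that satisfy (3.2), have $\|Z\|_*<\infty$, and obey
> $$\mathcal N(\eta_0)\le\varepsilon\,T(\eta_0)^{-1/2-\delta},\qquad\varepsilon\le\varepsilon_0.$$
> Then the field equations of (2.1) have a solution with these data for all $\eta\in\mathbb R$, unique in the gauge and class of Section 3.1. It satisfies $\mathcal N\le C\varepsilon T^{-1/2+\delta}$ and
> $$\sup_x\big(|w|+|\partial w|+|\Sigma|+|P-b|\big)\le C\varepsilon\,T^{-41/40},\tag{3.17}$$
> where $w=(g_{ij}-\delta_{ij},\ \pi-\pi_0,\ N-1,\ X)$. For fixed $\eta_0$, the smallness condition holds whenever $\|Z\|_*$ is small enough.

Because $b$ and $|\mathcal H|$ behave as $1/T$ far from the bounce, (3.17) gives asymptotic stability. The matter density contrast and the ratio of shear to Hubble rate both tend to zero, uniformly in space, as $\eta\to\pm\infty$.

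For early data, the allowed size of $\mathcal N$ scales as $[a(0)/a(\eta_0)]^{1+2\delta}$. Up to the arbitrarily small $\delta$, this only compensates the linear growth of a gravitational wave during the contraction.

### 3.3 Absence of singularities

Every slice of the perturbed spacetime has mean curvature exactly $3H(\eta)$. The volume element along $\nu$ therefore contracts everywhere for $\eta<0$ and expands everywhere for $\eta>0$.

Consider an orthonormal frame adapted to the slices. The Gauss, Codazzi and Einstein equations, with (2.3), express the Riemann tensor in this frame as $a^{-2}$ times quantities bounded by (2.4) and the theorem. The curvature is thus bounded, and it vanishes as $|\eta|\to\infty$.

Next, take a future-directed causal geodesic with affine parameter $\varsigma$ and tangent $E\nu+\mathbf z$, where $\mathbf z\perp\nu$ and $|\mathbf z|\le E$. Then $d\eta/d\varsigma=E/(aN)$, and the geodesic equation gives

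$$
E'\le-N\mathcal H\frac{|\mathbf z|^2}{E}+\left(N|\Sigma|+|\nabla N|\right)E.
$$

The first term is non-positive for $\eta\ge0$, and it is $O(E)$ on bounded intervals. The coefficient in the second term is integrable by (3.17). Hence $E$ is bounded to the future.

Coordinate speeds are also bounded, so the geodesic reaches every later value of $\eta$. Its affine length $\int aN\,d\eta/E$ diverges. The same argument applies to the past, so all timelike and null geodesics are complete.

## 4 Conclusions

We have proved that the cuscuton bounce of [4], and every bounce satisfying assumptions 1–3, is globally stable under the full nonlinear equations. Three facts are responsible:

- The lapse operator stays positive through the NEC-violating phase.
- The non-integrable linear couplings are triangular.
- Expansion and dispersion together make the nonlinear terms integrable in time.

The forward estimates use only (2.4) on $[\eta_0,\infty)$. For $a^2=2\eta/\sqrt3$ with $\eta_0>0$, both cuscuton terms in (2.3) vanish, and (3.1) is the Einstein–scalar system. The same proof therefore shows that the flat $a\propto t^{1/3}$ universe of general relativity is future stable, without symmetry, under small perturbations of constant mean curvature satisfying (3.2).

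The theorem is classical and concerns small, spatially localized perturbations. It does not cover statistically homogeneous fluctuations, compact spatial slices, or perturbations large enough to form black holes.
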